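\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Gaussian concentration up to a translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\mu$ be an isotropic log-concave measure on $\R^n$ and let $A$ be any
set of measure at least $\e^{-p}$. We prove that, after a single translation
by a vector in a universal multiple of the centroid body $Z_p(\mu)$, the
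Euclidean neighborhood of $A$ of radius $C\sqrt{p\log(\e+n/p)}$ has measure
at least $3/4$. The logarithm is necessary. As a consequence, the
concentration conjecture of Lata{\l}a and Wojtaszczyk holds, with a universal
constant in front of $Z_p(\mu)$, up to this additive Euclidean term.
The result follows from a form of Talagrand's transport inequality which
holds for every log-concave measure.
\end{abstract}

\section{Introduction}

The concentration problem for log-concave measures asks to what extent
the deviations of Lipschitz functions are governed by those of linear
functions. Throughout, a log-concave measure is a probability measure on
$\R^n$ with a log-concave density. It is isotropic if it is centered and has
identity covariance. The letters $c,C$ denote positive universal constants,
and $B_2^n$ is the Euclidean unit ball. For $X\sim\mu$ and $p\geq2$, the
linear deviations of probability $\e^{-p}$ are recorded by the centroid body
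$Z_p(\mu)$, whose support function is
\[
h_{Z_p(\mu)}(\theta)=\bigl(\E|\langle X,\theta\rangle|^p\bigr)^{1/p}.
\]
Lata{\l}a and Wojtaszczyk~\cite{LW} conjectured an infimum convolution
inequality whose geometric content is that, for every Borel set $B$,
\begin{equation}\label{eq:LW}
\mu(B)\geq\frac12\quad\Longrightarrow\quad
\mu\bigl(B+CZ_p(\mu)\bigr)\geq1-\e^{-p}.
\end{equation}
They proved it for symmetric log-concave product measures and for uniform
measures on $\ell_q^n$-balls.

For bounded $p$, the statement~\eqref{eq:LW} amounts to the conjecture of
Kannan, Lov\'asz and Simonovits (KLS). The latter implies the thin-shell bound
and Bourgain's slicing theorem. All three are now established: see Klartag and
Lehec~\cite{KLnote} for a short proof of slicing and for the history, and
\cite{BaKa,BKL,SZ} for KLS. In isotropic position, KLS
gives~\eqref{eq:LW} with $Z_p(\mu)$ replaced by $pB_2^n$. The radius $p$
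cannot be improved, because of exponential tails. It is far from the radius
$\sqrt p$ that suffices for the Gaussian measure.

Two recent results address large values of $p$. Zhang~\cite{Zhang} proved
that weak and strong moments of norms are comparable, extending Paouris'
inequality~\cite{Paouris} to all norms. His argument uses the convexity of
the function, and the deviation bound it yields depends on the mean of the
norm. An OpenAI preprint~\cite{OpenAI} proves Bizeul's conjecture that a
log-concave measure with subgaussian marginals satisfies a dimension-free
logarithmic Sobolev inequality. This covers all Lipschitz functions, but it
says nothing about a measure with an exponential tail.

In this note we treat arbitrary sets and arbitrary log-concave measures.
We show that the gap between the radii $p$ and $\sqrt p$ is accounted for,
up to a logarithm, by one translation.

\begin{theorem}[Concentration up to a translation]\label{thm:main}
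Let $\mu$ be an isotropic log-concave measure on $\R^n$, let $p\geq2$, and let
$A$ be a Borel set with $\mu(A)\geq\e^{-p}$. There exists $b\in CZ_p(\mu)$
such that
\[
\mu\Bigl(A-b+C\sqrt{p\log(\e+n/p)}\,B_2^n\Bigr)\geq\frac34 .
\]
\end{theorem}

The radius has the optimal order for products of exponential measures; see
Remark~\ref{rem:sharp}. Since $b$ lies in a multiple of $Z_p(\mu)$, the
theorem gives concentration in every norm at once.

\begin{corollary}\label{cor:LW}
Let $X\sim\mu$ be isotropic and log-concave, and let $p\geq2$. If
$\mu(B)\geq1/2$, then
\begin{equation}\label{eq:two-level}
\mu\Bigl(B+CZ_p(\mu)+C\sqrt{p\log(\e+n/p)}\,B_2^n\Bigr)\geq1-\e^{-p}.
\end{equation}
In particular, let $F$ be $1$-Lipschitz for a norm $\|\cdot\|$, let $M$ be a
median of $F(X)$, and set
$\sigma_p=\sup_{\|\theta\|_*\leq1}h_{Z_p(\mu)}(\theta)$. Then
\[
\PP\Bigl(|F(X)-M|>C\sigma_p+C\sigma_2\sqrt{p\log(\e+n/p)}\Bigr)\leq2\e^{-p}.
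\]
\end{corollary}

Thus linear functions have the largest deviations, up to a universal
constant, in every norm and at every level $p$ for which
$\sigma_p\geq\sigma_2\sqrt{p\log(\e+n/p)}$.

We deduce Theorem~\ref{thm:main} from a transport inequality. Write
$H(\nu\,|\,\mu)$ for relative entropy, $W_2$ for the quadratic Wasserstein
distance, and $\mu+b$ for the translate of $\mu$ by $b$. Talagrand's
inequality~\cite{Talagrand} bounds $W_2^2(\nu,\mu)$ by $2H(\nu\,|\,\mu)$ when
$\mu$ is the standard Gaussian measure. For the exponential measure no such
bound holds. The next theorem shows that it is restored if we allow mixtures
of translates. It involves the largest variance that $p$ nats of information
about $X\sim\mu$ can explain:
\begin{equation}\label{eq:V}
V_\mu(p)=\sup\Bigl\{\E\bigl|\E[X\mid L]-\E X\bigr|^2\;:\;I(L;X)\leq p\Bigr\}.
\end{equation}
The supremum is over finitely valued random variables $L$, and $I$ denotes
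mutual information.

\begin{theorem}[Transport]\label{thm:transport}
Let $\mu$ be a centered log-concave measure on $\R^n$ and let $p\geq1$.
Every probability measure $\nu$ with a finite second moment and with
$H(\nu\,|\,\mu)\leq p$ is a countable mixture $\nu=\sum_i\rho_i\nu_i$ of
probability measures $\nu_i$, with barycenters $b_i$, such that
\[
\sum_i\rho_iH(\nu_i\,|\,\mu)\leq4p,
\qquad
\sum_i\rho_iW_2^2(\nu_i,\mu+b_i)\leq CV_\mu(p).
\]
If $\mu$ is isotropic, then $V_\mu(p)\leq Cp\log(\e+n/p)$.
\end{theorem}

Another consequence is an upper bound of mean-field type. Unlike the
nonlinear large deviation estimates of Chatterjee and Dembo~\cite{CD} and
Eldan~\cite{Eldan}, it involves no complexity of the set of gradients, at the
price of a constant in front of the rate function. Let $\Lambda^*$ be the
Legendre transform of $\theta\mapsto\log\E\e^{\langle\theta,X\rangle}$.

\begin{corollary}\label{cor:mean-field}
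Let $X$ be isotropic and log-concave in $\R^n$. For every bounded function $F$
which is $\ell$-Lipschitz for the Euclidean norm,
\[
\log\E\e^{F(X)}\leq\sup_{b\in\R^n}\Bigl\{\E F(X+b)-\tfrac18\Lambda^*(b)\Bigr\}
+C\ell^2\log(\e n)+1 .
\]
\end{corollary}

The proof of Theorem~\ref{thm:transport} has three steps. First we show that
$V_\nu(p)$ may be much larger than $V_\mu(p)$, but the increment
$V_\nu(2p)-V_\nu(p)$ may not. This uses a conditional version of Zhang's
interpolation and resampling argument. Next we use the bound on the increment
to split $\nu$ into subgaussian pieces, at an information cost of order $p$.
The pieces are not log-concave. Finally we show that two such pieces have
small entropy with respect to a common measure which is both log-concave and
subgaussian, and to this measure we apply~\cite{OpenAI}.

Section~\ref{sec:preliminaries} states the results that we quote and
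estimates $V_\mu$. Section~\ref{sec:transport} contains the proof of
Theorem~\ref{thm:transport}, and Section~\ref{sec:concentration} derives the
other statements.

We stress that we do not prove~\eqref{eq:LW}, since the Euclidean term
in~\eqref{eq:two-level} is in general not contained in a universal multiple of
$Z_p(\mu)$. The example in Remark~\ref{rem:sharp} shows that a proof
of~\eqref{eq:LW} cannot rely on a single translation.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Entropy.}
We use the chain rule, data processing, the joint weak lower semicontinuity
of relative entropy, and the Gibbs inequality
\begin{equation}\label{eq:gibbs}
\int f\,d\nu\leq H(\nu\,|\,\mu)+\log\int\e^f\,d\mu .
\end{equation}
If $L$ is a discrete random variable, $Y\sim\nu$, and $\nu_L$ is the
conditional law of $Y$ given $L$, then
\begin{equation}\label{eq:chain}
\E H(\nu_L\,|\,\mu)=I(L;Y)+H(\nu\,|\,\mu).
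\end{equation}
Entropy relative to a log-concave measure $\mu$ is displacement convex; see
McCann~\cite{McCann} and \cite[Section~9.4]{AGS}. Thus, if $\nu$ has a finite
second moment and $(X,Y)$ is the optimal quadratic coupling of $\mu$ and $\nu$,
\begin{equation}\label{eq:displacement}
H\bigl(\operatorname{law}((1-t)X+tY)\,\big|\,\mu\bigr)\leq tH(\nu\,|\,\mu),
\qquad 0\leq t\leq1.
\end{equation}
The following fact is standard.

\begin{lemma}\label{lem:barycenter}
Let $\mu$ be log-concave and $p\geq2$. If $H(\nu\,|\,\mu)\leq8p$, then the
barycenter of $\nu$ belongs to $CZ_p(\mu)$.
\end{lemma}

\begin{proof}
Suppose that $h_{Z_p(\mu)}(\theta)=1$. The comparison of moments for
log-concave random variables gives $h_{Z_{tp}(\mu)}(\theta)\leq C_1t$ for
$t\geq1$. By Markov's inequality, the function
$\zeta(x)=|\langle x,\theta\rangle|/(\e C_1)$ satisfies
$\mu(\zeta\geq t)\leq\e^{-pt}$ for $t\geq1$. Hence
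$\int\e^{p\zeta/2}\,d\mu\leq\e^{p/2}+1\leq\e^p$, and~\eqref{eq:gibbs} yields
$\int\zeta\,d\nu\leq18$.
\end{proof}

\paragraph{Subgaussian measures.}
A probability measure $\nu$ with barycenter $b$ is called $K$-subgaussian if
\[
\int\e^{\langle\theta,x-b\rangle}\,d\nu(x)\leq\e^{K^2|\theta|^2/2},
\qquad\theta\in\R^n .
\]
Up to a universal factor in $K$, this is equivalent to Gaussian tail bounds
with parameter $K$ for all one-dimensional marginals. Our main external input
is \cite[Theorem~1.1 and Corollary~1.2]{OpenAI}, which we use as a black box:
if $P$ is log-concave and $K$-subgaussian, then every probability measure
$\nu$ with a finite second moment satisfies
\begin{equation}\label{eq:T2}
W_2^2(\nu,P)\leq CK^2H(\nu\,|\,P).
\end{equation}

\paragraph{Explained variance.}
Let $\nu$ be any probability measure with a finite second moment and let
$Y\sim\nu$. A \emph{label} is a finitely valued random variable $L$ defined
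jointly with $Y$. We set
\[
v(L)=\E\bigl|\E[Y\mid L]-\E Y\bigr|^2 ,
\]
so that $V_\nu(h)$ is the supremum of $v(L)$ over labels with $I(L;Y)\leq h$.
The function $V_\nu$ is bounded, nondecreasing, and vanishes at zero. It is
also concave. Indeed, if we choose between two labels by an independent coin
and record the coin, then both $I$ and $v$ are averaged.

To estimate $V_\mu$ we quote the reverse Harg\'e inequality of
\cite[Corollary~1.3, with $m=1$]{Harge}. If $X$ is isotropic and log-concave
in $\R^n$, $G$ is a standard Gaussian vector, $1\leq k\leq n$, and $F$ is
convex and $R$-Lipschitz, then
\begin{equation}\label{eq:harge}
\E F(X)\leq\E F\Bigl(C\sqrt{\log(\e n/k)}\,G\Bigr)+CR\sqrt k .
\end{equation}

\begin{lemma}\label{lem:V}
If $\mu$ is isotropic and log-concave and $p\geq1$, then
$V_\mu(p)\leq Cp\log(\e+n/p)$.
\end{lemma}

\begin{proof}
Since $V_\mu\leq n$, we may assume that $p\leq n$. Let $X\sim\mu$, let $L$ be a
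label with $I(L;X)\leq p$, and suppose that $v=v(L)>0$. Take $N$ independent
copies $(X_j,L_j)$, and consider the vectors of $\R^{nN}$
\[
\mathbf X=(X_j)_{j\leq N},\qquad
\mathbf b=(\E[X_j\mid L_j])_{j\leq N},\qquad
\mathbf a=\mathbf b\,\mathbf 1_{\{|\mathbf b|\leq R\}},
\]
where $R=\sqrt{2Nv}$. By the law of large numbers,
$\E\langle\mathbf a,\mathbf X\rangle=\E|\mathbf a|^2\geq Nv/2$ for large $N$.
For $\beta>0$ the function
$F(x)=\beta^{-1}\log\E\e^{\beta\langle\mathbf a,x\rangle}$ is convex and
$R$-Lipschitz. Since $I(\mathbf a;\mathbf X)\leq Np$,
inequality~\eqref{eq:gibbs}, applied conditionally on $\mathbf X$, gives
\[
\E\langle\mathbf a,\mathbf X\rangle\leq\frac{Np}\beta+\E F(\mathbf X).
\]
Apply~\eqref{eq:harge} in $\R^{nN}$ with $k=N\lfloor p\rfloor$, and put
$K=C\sqrt{\log(\e n/\lfloor p\rfloor)}$. Jensen's inequality gives
$\E F(KG)\leq\beta K^2R^2/2$. Optimizing over $\beta$, we obtain
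$Nv/2\leq C'KR\sqrt{Np}$, that is, $v\leq C''K^2p$.
\end{proof}

\section{Proof of the transport inequality}
\label{sec:transport}

In the first two propositions, $\mu$, $\nu$ and $p$ are as in
Theorem~\ref{thm:transport}, and $Y\sim\nu$. We begin with the bound on the
increment. The idea of resampling a label from an interpolated point is taken
from \cite[Proposition~2.2]{Zhang}. We perform it conditionally on a coarser
label, and then iterate over scales.

\begin{proposition}\label{prop:increment}
We have $V_\nu(2p)-V_\nu(p)\leq2^{16}\,V_\mu(p)$.
\end{proposition}

\begin{proof}
Fix $0<h\leq p$, and set $\delta=h/32$ and $t=\delta/(4p)$. Let $L_1,L_2$ be
labels with $I(L_1;Y)\leq h$ and $I(L_2;Y)\leq2h$. We take them to be
conditionally independent given $Y$, so that $L=(L_1,L_2)$ satisfies
$I(L;Y)\leq3h$. Put
\[
b(L)=\E[Y\mid L]-\E[Y\mid L_1],\qquad s^2=\E|b(L)|^2 .
\]
Then $\E[b(L)\mid L_1]=0$, and
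\begin{equation}\label{eq:s}
s^2=\E\langle b(L),Y\rangle=v(L)-v(L_1)\geq v(L_2)-v(L_1).
\end{equation}

Conditionally on $L$, couple $Y\sim\nu_L$ optimally with $X\sim\mu$. The vector
$X$ is then independent of $L$. Set $Z=(1-t)X+tY$. By~\eqref{eq:chain}
and~\eqref{eq:displacement},
\[
I(L;Z)\leq\E H\bigl(\operatorname{law}(Z\mid L)\,\big|\,\mu\bigr)
\leq t\,\E H(\nu_L\,|\,\mu)\leq t(3h+p)\leq\delta .
\]
Draw $L_2'$ from the conditional law of $L_2$ given $(L_1,Z)$, using fresh
randomness, and let $L'=(L_1,L_2')$. The pairs $(L',Z)$ and $(L,Z)$ have the
same law. Data processing gives
\[
I(L_2';X,Y\mid L_1)\leq I(L_2';Z\mid L_1)=I(L_2;Z\mid L_1)\leq\delta .
\]
As $X$ is independent of $L_1$, it follows that
\[
I(L';X)\leq\delta,\qquad I(L';Y)\leq h+\delta .
\]

Since $X$ is centered and independent of $L$,
\[
ts^2=\E\langle b(L),Z\rangle=\E\langle b(L'),Z\rangle
=(1-t)\,\E\langle b(L'),X\rangle+t\,\E\langle b(L'),Y\rangle .
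\]
By Cauchy--Schwarz, $\E\langle b(L'),X\rangle\leq s\sqrt{V_\mu(\delta)}$.
Moreover $\E[b(L')\mid L_1]=0$, because $L'$ has the law of $L$. Therefore
\[
\E\langle b(L'),Y\rangle
=\E\bigl\langle b(L'),\,\E[Y\mid L']-\E[Y\mid L_1]\bigr\rangle
\leq s\sqrt{V_\nu(h+\delta)-v(L_1)} .
\]
We conclude that
\[
s\leq\frac1t\sqrt{V_\mu(p)}+\sqrt{V_\nu(h+\delta)-v(L_1)} .
\]
Let $v(L_1)$ tend to $V_\nu(h)$ and $v(L_2)$ to $V_\nu(2h)$, and write
$\Delta(h)=V_\nu(2h)-V_\nu(h)$. Concavity gives
$V_\nu(h+\delta)-V_\nu(h)\leq\Delta(h/2)/16$. In view of~\eqref{eq:s},
\[
\sqrt{\Delta(h)}\leq\frac{128p}h\sqrt{V_\mu(p)}+\frac14\sqrt{\Delta(h/2)} .
\]
Apply this with $h=2^{-k}p$ for $k=0,1,\ldots$ Since $\Delta$ is bounded, we get
\[
\sqrt{\Delta(p)}\leq128\sqrt{V_\mu(p)}\,\sum_{k\geq0}2^{-k}
=256\sqrt{V_\mu(p)} .\qedhere
\]
\end{proof}

Next we split $\nu$ for as long as the variance gained outweighs the entropy
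spent. This is the criterion used in entropy-constrained quantization. A
similar splitting into concentrated pieces appears in Austin's work on product
spaces~\cite{Austin}.

\begin{proposition}\label{prop:split}
Let $K^2=CV_\mu(p)/p$. There is a countably valued random variable $L$ with
$I(L;Y)\leq3p$ and $v(L)\leq V_\nu(3p)$ such that all the conditional laws
$\nu_L$ are $K$-subgaussian.
\end{proposition}

\begin{proof}
Set $\lambda=2^{16}V_\mu(p)/p>0$. By Proposition~\ref{prop:increment} and
concavity,
\[
V_\nu(p+h)\leq V_\nu(2p+h)\leq V_\nu(p)+\lambda(p+h),\qquad h\geq0 .
\]
Choose a label $L_0$ with $I(L_0;Y)\leq p$ and $v(L_0)\geq V_\nu(p)-\lambda p$.
We work on a fixed probability space carrying $(Y,L_0)$, and identify labels
with finite partitions. For a label $L$ refining $L_0$, let $S(L)$ be the
conditional Shannon entropy of $L$ given $L_0$, and set
\[
\Phi(L)=v(L)-v(L_0)-2\lambda S(L).
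\]
Since $I(L;Y)\leq p+S(L)$, we have
\begin{equation}\label{eq:Phi}
\Phi(L)\leq\lambda\bigl(2p-S(L)\bigr).
\end{equation}

In particular $\Phi$ is bounded above. Define labels $L_k$ inductively, with
$L_{k+1}$ refining $L_k$, so that $\Phi(L_{k+1})\geq\Phi(L_k)$ and
$\Phi(L_{k+1})$ is within $2^{-k}$ of the supremum of $\Phi$ over all finite
refinements of $L_k$. Then $\Phi(L_k)\geq0$, and~\eqref{eq:Phi} gives
$S(L_k)\leq2p$. The entropies of the $L_k$ are thus bounded. By monotone
convergence, the probability of the cell of $L_k$ containing a given point has
a positive limit almost surely. Hence the common refinement $L$ of all the
$L_k$ is countable, up to a null set. It satisfies $S(L)\leq2p$, so that
$I(L;Y)\leq3p$. Martingale convergence gives
$v(L)=\lim v(L_k)\leq V_\nu(3p)$.

For any event $D$ we have
$\Phi(L_k,\mathbf 1_D)\leq\Phi(L_{k+1})+2^{-k}$. Letting $k\to\infty$ yields
\begin{equation}\label{eq:stable}
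\Phi(L,\mathbf 1_D)\leq\Phi(L).
\end{equation}
Fix a cell of $L$, of probability $\rho>0$, and let $b$ be the conditional mean
of $Y$ on it. For a unit vector $\theta$ and $r>0$, let $D$ be the part of the
cell on which $\langle Y-b,\theta\rangle\geq r$. Suppose that $D$ has
conditional probability $\alpha>0$. Splitting the cell along $D$ increases $v$
by at least $\rho\alpha r^2$, and increases $S$ by at most
$\rho\alpha\log(\e/\alpha)$. Thus~\eqref{eq:stable} implies
$r^2\leq2\lambda\log(\e/\alpha)$, or
\[
\alpha\leq\exp\Bigl(1-\frac{r^2}{2\lambda}\Bigr).
\]
The conditional law of $Y$ on the cell is therefore
$C\sqrt\lambda$-subgaussian.
\end{proof}

It remains to compare two subgaussian pieces. In the next proposition nothing
is assumed about the tails of $\mu$, and $\nu_0,\nu_1$ need not be log-concave.
The proof uses an information projection in the sense of
Csisz\'ar~\cite{Csiszar}. The point is that subgaussianity is tested by convex
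functions, so the projection remains log-concave.

\begin{proposition}\label{prop:pair}
Let $\mu$ be log-concave, and let $\nu_0,\nu_1$ be $K$-subgaussian probability
measures with barycenters $b_0,b_1$. Then
\[
W_2^2(\nu_0-b_0,\nu_1-b_1)\leq
CK^2\bigl(1+H(\nu_0\,|\,\mu)+H(\nu_1\,|\,\mu)\bigr).
\]
\end{proposition}

\begin{proof}
We may assume that both entropies are finite. Suppose first that $b_0=b_1$.
After translating all three measures, we have $b_0=b_1=0$. Let $(\theta_j)$ be
a dense sequence in $\R^n$ containing the vectors $\pm e_1,\ldots,\pm e_n$,
and set
\[
g_j(x)=\exp\Bigl(\langle\theta_j,x\rangle-\frac{K^2|\theta_j|^2}2\Bigr)-2 .
\]
These functions are convex and bounded below, and $\int g_j\,d\nu_i\leq-1$ for
$i=0,1$. Fix $k$, and for $a\in[0,\infty)^k$ define
\[
\Psi(a)=\log\int\exp\Bigl(-\sum_{j\leq k}a_jg_j\Bigr)\,d\mu .
\]
The function $\Psi$ is continuous, and~\eqref{eq:gibbs} gives
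$\Psi(a)\geq\sum_ja_j-H(\nu_0\,|\,\mu)$. So it attains its minimum at some
point $a$, where $\Psi(a)\leq\Psi(0)=0$. The probability measure
\[
dP_k=\exp\Bigl(-\sum_{j\leq k}a_jg_j-\Psi(a)\Bigr)\,d\mu
\]
is log-concave. The right derivative of $\Psi$ in the variable $a_j$ equals
$-\int g_j\,dP_k$, and it is nonnegative at the minimum. Hence
$\int g_j\,dP_k\leq0$ for $j\leq k$. Furthermore,
\[
H(\nu_i\,|\,P_k)=H(\nu_i\,|\,\mu)+\sum_{j\leq k}a_j\int g_j\,d\nu_i+\Psi(a)
\leq H(\nu_i\,|\,\mu).
\]

The constraints for $\pm e_1,\ldots,\pm e_n$ make the sequence $(P_k)$ tight.
Let $P$ be a weak limit point. By lower semicontinuity and Fatou's lemma,
\[
H(\nu_i\,|\,P)\leq H(\nu_i\,|\,\mu),\qquad
\int\e^{\langle\theta,x\rangle}\,dP\leq2\e^{K^2|\theta|^2/2}
\quad(\theta\in\R^n).
\]
The second inequality shows that $P$ is $CK$-subgaussian. The first shows that
$P$ is not supported in a hyperplane, since $\nu_0$ has a density. As a weak
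limit of log-concave measures, $P$ therefore has a log-concave density.
Applying~\eqref{eq:T2} twice, we obtain
\[
W_2^2(\nu_0,\nu_1)\leq2W_2^2(\nu_0,P)+2W_2^2(\nu_1,P)
\leq CK^2\bigl(H(\nu_0\,|\,\mu)+H(\nu_1\,|\,\mu)\bigr).
\]

If $b_0\neq b_1$, project the three measures onto the hyperplane
$E=(b_1-b_0)^\perp$. This preserves log-concavity and subgaussianity, does not
increase the entropies, and makes the two barycenters equal. The first case
provides a coupling of the projections of $\nu_0-b_0$ and $\nu_1-b_1$; if $n=1$
there is nothing to couple. Extend it in any way to a coupling on $\R^n$.
The coordinate orthogonal to $E$ has variance at most $K^2$ under each measure,
so it adds at most $4K^2$ to the cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
Apply Proposition~\ref{prop:split} to $\nu$, and also to $\mu$ itself. We
obtain mixtures
\[
\nu=\sum_i\rho_i\nu_i,\qquad\mu=\sum_j\pi_j\mu_j
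\]
of $K$-subgaussian measures, where $K^2=CV_\mu(p)/p$. By~\eqref{eq:chain},
\[
\sum_i\rho_iH(\nu_i\,|\,\mu)\leq4p,\qquad
\sum_j\pi_jH(\mu_j\,|\,\mu)\leq3p .
\]
The barycenters $m_j$ of the measures $\mu_j$ satisfy
$\sum_j\pi_j|m_j|^2\leq V_\mu(3p)\leq3V_\mu(p)$. Since $W_2^2$ is convex under
mixtures, Proposition~\ref{prop:pair} yields
\[
\begin{split}
\sum_i\rho_iW_2^2(\nu_i-b_i,\mu)
&\leq2\sum_{i,j}\rho_i\pi_j\Bigl(W_2^2(\nu_i-b_i,\mu_j-m_j)+|m_j|^2\Bigr)\\
&\leq CK^2(1+7p)+6V_\mu(p)\leq C'V_\mu(p).
\end{split}
\]
The last assertion of the theorem is Lemma~\ref{lem:V}.
\end{proof}

\section{Proof of concentration}
\label{sec:concentration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu$ be $\mu$ conditioned on $A$, so that $H(\nu\,|\,\mu)\leq p$. In the
mixture given by Theorem~\ref{thm:transport}, averaging provides an index $i$
with $\rho_i>0$ and
\[
H(\nu_i\,|\,\mu)\leq8p,\qquad
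W_2^2(\nu_i,\mu+b_i)\leq r^2:=Cp\log(\e+n/p).
\]
By Lemma~\ref{lem:barycenter}, $b_i\in CZ_p(\mu)$. Couple $Y\sim\nu_i$ and
$X\sim\mu$ so that $\E|Y-b_i-X|^2\leq r^2$. Since $Y\in A$ almost surely,
Markov's inequality shows that $X\in A-b_i+2rB_2^n$ with probability at
least $3/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LW}]
Let $T=CZ_p(\mu)+C\sqrt{p\log(\e+n/p)}\,B_2^n$, with the constant of
Theorem~\ref{thm:main}. If $\mu(B+T)<1-\e^{-p}$, there is a compact set $A$
disjoint from $B+T$ with $\mu(A)\geq\e^{-p}$. Then $\mu(A+T)\geq3/4$, so $A+T$
meets $B$. As $T$ is symmetric, $A$ meets $B+T$, which is a contradiction.
For the second statement, apply~\eqref{eq:two-level} to $\{F\leq M\}$ and to
$\{F\geq M\}$. The norm is at most $\sigma_p$ on $Z_p(\mu)$, and at most
$\sigma_2$ on $B_2^n=Z_2(\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mean-field}]
Let $\mu$ be the law of $X$, let $\nu$ be the probability measure proportional
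to $\e^F\mu$, and set $p=\max\{1,H(\nu\,|\,\mu)\}$. Theorem~\ref{thm:transport}
gives
\[
\log\E\e^{F(X)}=\int F\,d\nu-H(\nu\,|\,\mu)
\leq\sum_i\rho_i\E F(X+b_i)+C\ell\sqrt{p\log(\e n)}-p+1 .
\]
By~\eqref{eq:gibbs} we have $\Lambda^*(b_i)\leq H(\nu_i\,|\,\mu)$, whence
$\frac18\sum_i\rho_i\Lambda^*(b_i)\leq p/2$. It remains to note that
$C\ell\sqrt{p\log(\e n)}-p/2\leq C^2\ell^2\log(\e n)/2$.
\end{proof}

\begin{remark}\label{rem:sharp}
The logarithm in Theorem~\ref{thm:main} cannot be reduced, even if $b$ is
allowed to range over $MZ_p(\mu)$ for an arbitrary fixed $M\geq1$.
Let $X_i=E_i-1$, where the $E_i$ are independent standard exponential
variables. By Bernstein's inequality,
$Z_p(\mu)\subset C_0(\sqrt p\,B_2^n+pB_1^n)$ with $C_0\geq1$, where $B_1^n$ is
the unit ball of $\ell_1^n$. Let $k\geq1$ be an integer such that
$u=\log(n/k)$ is large enough in terms of $M$, and set
\[
r=\frac u{100C_0M},\qquad p=2kr .
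\]
As $k$ varies, $p$ takes every order of magnitude between $\log n$ and $n$.
Let $A$ be the set of points $x$ such that $x_i+1\geq u+r$ for at least $k$
indices. With $q=\e^{-u-r}$ we have
\[
\mu(A)\geq\binom nkq^k(1-q)^n\geq\e^{-kr-2k}\geq\e^{-p}.
\]

Write $b\in MZ_p(\mu)$ as $b'+b''$, with $\|b'\|_1\leq ku/50$ and
$|b''|\leq C_0M\sqrt p$. At most $k/25$ indices have $b_i'>u/2$. For each of the
others,
\[
\PP(E_i+b_i'\geq u+r/2)\leq\e^{-u-r/2}\bigl(1+|b_i'|\e^{u/2}\bigr),
\]
and these probabilities add up to at most
$k\e^{-r/2}+ku\e^{-u/2}\leq k/25$. Hence, with probability at least $21/25$,
fewer than $k/2$ indices satisfy $E_i+b_i'\geq u+r/2$. On this event
\[
\dist(X+b,A)\geq\frac r2\sqrt{\frac k2}-C_0M\sqrt p
\geq\frac18\sqrt{pr}\geq c_M\sqrt{p\log(\e+n/p)},
\]
where $c_M>0$ depends only on $M$. The measure in this example does
satisfy~\eqref{eq:LW}. There the displacement in $Z_p(\mu)$ has to depend on
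the point, since it must act on the coordinates that are already large.
\end{remark}

\paragraph{Use of AI tools.}
This note was written by an AI system. The inequalities~\eqref{eq:T2}
and~\eqref{eq:harge} are quoted from recent preprints, and their proofs were
not checked for this note.

\end{document}
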